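\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\title[Curves on a $K3$ surface in a Fano $3$-fold]{Obstructions to deforming curves on a $K3$ surface in a Fano $3$-fold:\\ A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

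\begin{abstract}
Let $C$ be a smooth curve on a smooth anticanonical surface $S$ in a smooth Fano $3$-fold $V$, and suppose that $C$ fails to lift to some first order deformation of $S$ in $V$. Put $D=C+K_V|_S$. When $V$ has Picard number one and $-K_V$ is very ample, we prove that $C$ is obstructed in $V$ if and only if both $H^0(S,D)$ and $H^1(S,D)$ are nonzero. This determines all obstructed smooth space curves on smooth quartic surfaces. In higher Picard number we trace the exceptions to line bundles on $V$. For every smooth Fano $3$-fold and every $m\ge2$, we also prove that the curves for which $D$ is $m$ times an elliptic curve form a generically non-reduced component of the Hilbert scheme.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $V$ be a smooth Fano $3$-fold, $S\in|-K_V|$ a smooth $K3$ surface, and $C\subset S$ a smooth connected curve. We put
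$$
H:=-K_V|_S\simeq N_{S/V},\qquad D:=C-H.
$$
The curve $C$ is \emph{obstructed} if $\Hilb V$ is singular at $[C]$. As in Nasu's paper \cite{N17}, we consider the condition
\begin{itemize}
\item[$(*)$] some first order deformation of $S$ in $V$ contains no first order deformation of $C$.
\end{itemize}
It implies that the Hilbert-flag scheme is smooth at $(C,S)$. The component through this point maps onto a family $W_{C,S}$ in the Hilbert scheme $\Hilb^{sc}V$ of smooth connected curves, called the $S$-maximal family.

Under $(*)$, it is known that $C$ is unobstructed if $H^0(S,D)=0$ or $H^1(S,D)=0$. This goes back to Kleppe \cite{K87} for $V=\PP^3$; see \cite[\S2.3]{N19} for the general case. In the opposite direction, Nasu \cite[Theorem 1.2]{N17}, building on \cite{MN}, proved that $C$ is obstructed in two situations. In the first, $D\ge0$, $D^2\ge0$, and there is a $(-2)$-curve $E$ with $D.E=-2$ and $H^1(S,D-3E)=0$. In the second, $D\sim mE$ for an elliptic curve $E$ and $m\ge2$. In both, the map $H^0(N_{E/V}(E))\to H^0(N_{S/V}(E)|_E)$ is assumed not to be surjective. Our first theorem is the full converse.

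\begin{thm}\label{thm:main}
Suppose that $\rho(V)=1$, that $-K_V$ is very ample, and that $(*)$ holds. Then $C$ is obstructed in $V$ if and only if
$$
H^0(S,D)\ne0\qquad\text{and}\qquad H^1(S,D)\ne0.
$$
\end{thm}

None of $V$, $S$ and $C$ is assumed to be general. For $V=\PP^3$ the condition $(*)$ can be dropped.

\begin{cor}\label{cor:quartic}
A smooth connected curve $C$ on a smooth quartic surface is obstructed in $\PP^3$ if and only if $H^1(\cI_C(4))\ne0$ and $H^1(\cO_C(4))\ne0$.
\end{cor}

Theorem~\ref{thm:main} is false for $\rho(V)=2$ (Example~\ref{ex:blowup}). The next theorem locates the exceptions. We call a divisor on $S$ \emph{ambient} if its class lies in the image of $\Pic V$. By a \emph{cone} we mean an irreducible surface of degree at least two in the anticanonical embedding which is a union of lines through one point.

\begin{thm}\label{thm:general}
Suppose that $-K_V$ is very ample, that $(*)$ holds, and that $H^0(S,D)$ and $H^1(S,D)$ are nonzero. If $\rho(V)>1$, suppose also that $S$ does not pass through the vertex of a cone contained in $V$. If $C$ is unobstructed, then the fixed part of $|D|$ contains an effective divisor $Z$ with $Z^2=-2$ such that
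\begin{enumerate}
\item $Z$ is ambient, or
\item $D-Z$ is ambient and $D.Z\le-2$.
\end{enumerate}
\end{thm}

When $D$ is $m$ times an elliptic curve, \cite{N17} shows that $W_{C,S}$ is a component for $m=2$, and leaves the case $m>2$ open (see \cite[Remark 5.11]{N17}). We settle it for all Fano $3$-folds.

\begin{thm}\label{thm:elliptic}
Let $V$ be any smooth Fano $3$-fold. Suppose that $(*)$ holds and that $D\sim mF$, where $F$ is an elliptic curve and $m\ge2$. Then $W_{C,S}$ is an irreducible component of $(\Hilb^{sc}V)_{\red}$, and $\Hilb^{sc}V$ is generically non-reduced along it.
\end{thm}

Besides \cite{N17}, the closest earlier results are the following. For $V=\PP^3$, Kleppe and Ottem \cite[Theorem 4.1]{KO} use a dimension count to treat maximal families whose general member has degree $d\ge31$ and genus $g>21+d^2/10$, and satisfies $h^1(\cI_C(1))\le d-25$. These are components, non-reduced exactly when $H^1(\cI_C(4))\ne0$. For prime Fano $3$-folds, Nasu \cite[Theorem 1.2]{N19} decides whether $C$ is obstructed when $C\sim aH+bE$, where $a,b\ge0$ and $E$ is a good line or a good conic. In \cite{N26} he extends the computation of primary obstructions to $K3$ surfaces in $\PP^5$ containing a line.

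Our proof of Theorem~\ref{thm:elliptic} rests on the exterior component of the primary obstruction, introduced by Mukai and Nasu \cite{MN}. When $|D|$ has a fixed part we argue differently. If $C$ is unobstructed, then so is every member of $|C|$. We take a reducible member $G+Z$, and move $Z$ out of $S$ while keeping it multisecant to a member of $|G|$. The obstruction space of the union then drops in dimension, which cannot happen near a smooth point. The description of normal bundles of reducible curves used here follows the pattern of Hartshorne and Hirschowitz \cite{HH}.

The Fano $3$-folds with $\rho(V)=1$ that Theorem~\ref{thm:main} does not cover are the double Veronese cone, the sextic double solid and the double quadric. For these we obtain the same conclusion only under the additional assumption $\rho(S)=2$ (Remark~\ref{rmk:rank2}).

The divisor $Z$ is chosen in \S\ref{sect:prelim}, and its deformations in $V$ are studied in \S\ref{sect:rational}. Theorems~\ref{thm:main} and \ref{thm:general} are proved in \S\ref{sect:criterion}. Theorem~\ref{thm:elliptic} is proved in \S\ref{sect:nonreduced}, which depends only on \S\ref{sect:prelim}.

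\section{Preliminaries}\label{sect:prelim}

We assume $(*)$ throughout, and fix an equation $y\in H^0(V,-K_V)$ of $S$.

\subsection{Normal bundles}

Let $X\subset V$ be a locally complete intersection curve with normal bundle $N_X$. Since $\det N_X\otimes K_V\simeq\omega_X$, Serre duality and the Riemann--Roch theorem give
\begin{equation}\label{eq:A}
\begin{gathered}
A(X):=H^0(N_X\otimes K_V)\simeq H^1(N_X)^\vee,\\
h^0(N_X)=-K_V.X+\dim A(X).
\end{gathered}
\end{equation}
Thus $\dim A(X)$ is locally constant on the smooth locus of $\Hilb V$. We regard $\sigma\in A(X)$ as a homomorphism $\cI_X(-K_V)\to\cO_X$.

If $X$ is an effective divisor on $S$, there is an exact sequence
$$
0\longrightarrow N_{X/S}\simeq\omega_X\longrightarrow N_X\longrightarrow\cO_X(H)\longrightarrow0.
$$
Composing its coboundary with $\tr:H^1(\cO_X(X))\to H^2(\cO_S)\simeq\CC$, we get a linear form
$$
\delta_X:H^0(\cO_X(H))\longrightarrow\CC.
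$$
Let $\kappa\in H^1(T_S(-H))$ be the class of the normal sequence of $S\subset V$. If $x$ stands for a local equation of $X$ on $S$, then $\delta_X(\beta)=\tr(\beta\kappa(x)/x)$, up to a universal sign. Hence
\begin{equation}\label{eq:additive}
\delta_X(\beta)=\sum m_i\,\delta_{E_i}(\beta|_{E_i})\qquad\text{if }X=\sum m_iE_i.
\end{equation}
For $\beta\in H^0(S,H)$, the number $\delta_X(\beta)$ is the obstruction to extending $\cO_S(X)$ to the first order deformation $\beta$ of $S$. It depends only on the class of $X$, and it vanishes if $X$ is ambient. The condition $(*)$ says that $\delta_C$ is nonzero on $H^0(S,H)$.

\begin{lem}\label{lem:A}
If $h^0(\cO_X)=1$ and $\delta_X\ne0$, then $A(X)=H^0(S,X-H)$.
\end{lem}

\begin{proof}
We have $H^1(N_X)\simeq H^1(\cO_X(H))$. Its dual is $H^0(\cO_X(X-H))$, which equals $H^0(S,X-H)$ by the Kodaira vanishing theorem.
\end{proof}

\begin{lem}\label{lem:pairing}
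Let $X\subset V$ be a locally complete intersection curve, and let $G\subset X$ be a divisor on $S$ which agrees with $X$ at the generic points of $G$. Let $\mathcal F\subset N_{G/S}$ be a subsheaf on which extension by zero defines a homomorphism $j:\mathcal F\to N_X$. Suppose that $\sigma\in A(X)$ and that $\sigma(y)$ equals a constant $\varepsilon$ at the generic points of $G$. Then, up to a universal sign,
$$
\langle\sigma,j(o)\rangle=\varepsilon\tr(o)\qquad\text{for all }o\in H^1(\mathcal F).
$$
\end{lem}

\begin{proof}
For a local section $\alpha$ of $\mathcal F$, the sections $\sigma\wedge j(\alpha)$ and $\varepsilon\alpha$ of $\omega_X\supset\omega_G$ agree at all generic points of $X$. Hence they are equal.
\end{proof}

\subsection{The Noether--Lefschetz divisor}

Suppose that $D\ge0$. Then $C$ is nef and big, so $H^1(S,C)=0$. Let $\Sigma\subset|-K_V|$ be the germ at $[S]$ of the locus where the class of $C$ remains algebraic. By $(*)$, it is a smooth hypersurface with tangent space
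$$
U:=\{\beta\in H^0(S,H)\mid\delta_C(\beta)=0\}.
$$
Its Zariski closure $\overline\Sigma$ is a hypersurface, being the image of a component of the Hilbert-flag scheme. We write $S_w$ for the surface corresponding to $w\in\Sigma$.

\begin{lem}\label{lem:all members}
Suppose that $C$ is unobstructed. Then for every $w\in\Sigma$ near $[S]$ we have $h^i(S_w,D)=h^i(S,D)$ for all $i$. Moreover, every member $X$ of $|C|$ on $S_w$ is unobstructed, with $A(X)=H^0(S_w,D)$.
\end{lem}

\begin{proof}
The curve $C$ deforms to an unobstructed smooth curve $C_w\subset S_w$ satisfying $(*)$. Lemma~\ref{lem:A} applies to every $X\in|C_w|$, so $A(X)=H^0(S_w,D)$. In particular $h^0(S_w,D)$ is constant. So is $h^2(S_w,D)$, and hence so is $h^1(S_w,D)$. The unique component of $\Hilb V$ through $[C_w]$ contains $|C_w|$. By \eqref{eq:A}, its dimension equals $h^0(N_X)$ for every $X\in|C_w|$.
\end{proof}

We shall use the Noether--Lefschetz theorem in Moishezon's form \cite{Mo}. It says that if $-K_V$ is very ample, then $\Pic V\to\Pic S'$ is an isomorphism for very general $S'\in|-K_V|$. Consequently, in this case \emph{a divisor on $S$ which deforms along every formal arc in $|-K_V|$ through $[S]$ is ambient}.

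\subsection{Rigid divisors on $K3$ surfaces}

By Saint-Donat \cite{SD}, a complete linear system on $S$ has no base points outside its fixed part. Moreover, a nef effective divisor with $H^1\ne0$ is linearly equivalent to $mF$, with $F$ an elliptic curve and $m\ge2$.

An effective divisor $B$ is \emph{rigid} if $h^0(S,B)=1$. Every nonzero effective subdivisor of $B$ then has square at most $-2$. Hence $B_{\red}$ is a disjoint union of trees of $(-2)$-curves with normal crossings. A \emph{root} is a rigid divisor $Z$ with $Z^2=-2$, or equivalently with $h^0(\cO_Z)=1$. For a root we have $H^1(\cO_Z)=0$, so a line bundle on $Z$ is determined by its degrees on the components. If $Z'\le Z$ are roots, then expanding $(Z-Z')^2$ gives
\begin{equation}\label{eq:roots}
Z.Z'\ge-2,\qquad\text{and}\qquad Z.Z'\ge-1\ \text{ if }Z'\ne Z.
\end{equation}

Let $L$ be a divisor, and let $\Delta$ be minimal among the effective divisors with $H^1(\cO_\Delta(L))\ne0$. By duality $\cO_\Delta(\Delta-L)$ has a nonzero section. By minimality, no nonzero section vanishes on a component. It follows that
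\begin{equation}\label{eq:minimal}
h^0(\cO_\Delta)=1,\qquad (L-\Delta).E\le0\ \text{ for every component $E$ of $\Delta$}.
\end{equation}

\begin{lem}\label{lem:Z}
Suppose that $D$ is effective and not nef, and that $H^1(S,D)\ne0$. Let $B$ be the fixed part of $|D|$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is rigid, and is a sum of $r\ge2$ disjoint roots.
\item[(b)] There is a root $Z\le B$ such that $G:=C-Z$ is nef and big, $G.E\le H.E$ for every component $E$ of $Z$, and $H^1(S,G-Z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (a) fails. We first find a root $Z\le B$ satisfying
\begin{equation}\label{eq:Z}
(D-Z).E\le0\quad\text{for every component $E$ of $Z$}.
\end{equation}
If $D$ is rigid, it has a connected component $D'$ with $h^0(\cO_{D'})>1$, and then $H^1(\cO_{D'}(D))\ne0$. If $D$ is not rigid, we subtract curves of negative intersection number one at a time, until we reach a nef divisor $D_0=D-D'$. Here $0<D'\le B$, and again $H^1(\cO_{D'}(D))\ne0$. Indeed, otherwise $H^1(S,D_0)\ne0$, and all the intersection numbers met in the process equal $-1$. Then $D_0\sim mF$ with $m\ge2$, whereas $D_0.E=1$ for the last curve $E$ subtracted. In both cases \eqref{eq:minimal} gives a root $Z\le D'$ satisfying \eqref{eq:Z}.

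We now enlarge $Z$ as in Laufer's computation of a fundamental cycle. Suppose that $(C-Z).E<0$ for a curve $E$. Then $(D-Z).E<0$, so $Z+E\le B$, and therefore $Z.E\le1$. Since $C$ is nef, we get $C.E=0$ and $Z.E=1$. Thus $Z+E$ is a root. It satisfies \eqref{eq:Z}, because $(C-Z-E).E=1\le H.E$. After finitely many steps $G=C-Z$ is nef. It is big since $G-H$ is effective.

Put $M=D-Z$. By \eqref{eq:Z}, $\cO_Z(M)$ is trivial or has no sections. Hence $M-Z$ is effective, unless $D$ is rigid and $Z$ is one of its connected components. The latter is excluded, since for rigid $D$ we have $Z\le D'$ and $Z\ne D'$. Choose $R\in|M-Z|$, so that $G-Z\sim H+R$.

Suppose that $H^1(S,H+R)\ne0$. Then $H^1(\cO_R(H+R))\ne0$. By \eqref{eq:minimal}, there is a divisor $0<\Delta\le R$ with $(H+R-\Delta).E\le0$ for all components $E$ of $\Delta$. As $G$ is nef, these components satisfy
$$
(R-\Delta).E<0,\qquad (Z+\Delta).E\ge0.
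$$
The first inequality shows that $|\Delta|$ has no moving part, so $\Delta^2\le-2$. The second then gives $Z.\Delta\ge2$.

Let $Z'\le Z$ be minimal among the roots having the same intersection numbers as $Z$ with all components of $\Delta$. We claim that $Z'+\Delta$ is nef. If $(Z'+\Delta).E<0$, then $E$ is a component of $Z'$ and not of $\Delta$. We have $E\ne Z'$, because $Z'.\Delta\ge2$. By \eqref{eq:roots}, $Z'.E=-1$ and $E$ is disjoint from $\Delta$. Then $Z'-E$ contradicts the minimality of $Z'$. This proves the claim, and we reach the contradiction
$$
0\le R.(Z'+\Delta)=M.Z'-Z.Z'+(R-\Delta).\Delta+\Delta^2<0+2+0-2.\qedhere
$$
\end{proof}

\section{Rational curves along a Noether--Lefschetz divisor}\label{sect:rational}

In this section $D\ge0$, $V$ is embedded by $|-K_V|$, and $S$ is a very general point of $\overline\Sigma$. Then every $(-2)$-curve $E\subset S$ deforms to curves $E_w\subset S_w$. These form an algebraic family over a generically finite cover of $\overline\Sigma$, and $E$ is a general member of it. We call $E$ \emph{covering} if the $E_w$ fill a dense subset of $V$. In that case $N_E$ is globally generated, so $H.E\ge2$. Otherwise the $E_w$ sweep out an irreducible surface, because no curve lies on all the $S_w$.

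Let $Y$ be the projective dual of $\overline\Sigma$. By biduality, the hyperplane of $S$ is tangent to $Y$ at a single point $\lambda$, and $U$ is cut out by the hyperplanes through $\lambda$. Hence the base scheme of $U$ is at most the reduced point $\lambda$. In particular, a general element of $U$ has simple zeros on any given smooth curve.

\begin{lem}\label{lem:cone}
If $\rho(V)=1$, then $Y$ is not the vertex of a cone in $V$.
\end{lem}

\begin{proof}
Let $T\subset V$ be a cone with vertex $p$, and suppose that $Y=\{p\}$. Since $V$ contains lines, $-K_V$ generates $\Pic V$. The cone lies in the embedded tangent space $T_pV\simeq\PP^3$. Hence $T$ is a hyperplane section, and only one hyperplane contains $T_pV$. So $V$ is a quartic in $\PP^4$, and $T|_S$ consists of four distinct lines $L_i$ through $p$. As $L_i$ moves with $p$ fixed, $A(L_i)=H^0(N_{L_i}(-1))\ne0$. By Lemma~\ref{lem:A}, $\delta_{L_i}=0$. We contradict $(*)$ by showing that the $L_i$ span $\Pic S\otimes\mathbb Q$.

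Consider the pencil $S_\tau$ spanned by $S_0=S$ and $S_\infty=T$. For $\tau\in\CC$, the surface $S_\tau$ is smooth along the four base lines. The projection from $p$ is finite of degree three on $V\setminus T$, and any singular point of $S_\tau$ is a ramification point. Our pencil is a general line through $[T]$ in $\overline\Sigma\simeq\PP^3$, so away from $[T]$ it misses any prescribed curve. Therefore each singular $S_{\tau_0}$ corresponds to a general tangent plane of a non-developable component of the branch surface. By biduality $S_{\tau_0}$ has a single singular point. Near it we have $\tau-\tau_0=z^e+uv$ in suitable coordinates, where $e\in\{2,3\}$ is the ramification index.

The local monodromy $\mu$ acts irreducibly on the rational vanishing homology, which is of type $A_1$ or $A_2$. The period of the $2$-form over a vanishing cycle is asymptotic to a nonzero multiple of $(\tau-\tau_0)^{1/e}$. Since $S$ is very general, $\Pic S$ is stable under monodromy. If $\mu\gamma\ne\gamma$ for some $\gamma\in\Pic S$, then all vanishing cycles at $\tau_0$ would be algebraic, and their periods would vanish. Thus every $\gamma\in\Pic S$ is invariant under the monodromy over $\CC$. By the global invariant cycle theorem \cite[4.1.1]{De}, $\gamma$ comes from a rational class on a blow-up of $V$ over the base lines. So $\gamma$ lies in the span of the $L_i$.
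\end{proof}

For the rest of this section we assume that $Y$ is not the vertex of a cone in $V$.

\begin{lem}\label{lem:surface}
Let $E$ be a non-covering $(-2)$-curve, and let $T$ be the surface which it sweeps out. Suppose that $T|_S\ne E$. Then $T|_S=E+R$ for an irreducible curve $R\ne E$, and $E_w$ meets $R$ at a point which moves with $w$. Moreover, either
\begin{enumerate}
\item $Y=T$ and $\delta_E\ne0$, or
\item $Y$ is a curve and $E$ is its tangent line at $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\overline\Sigma$ is a hypersurface, $S$ and a general hyperplane section span a general pencil. Its base locus is transversal to $T$, so $T|_S$ is reduced. If $Y$ were a point, Bertini's theorem would show that the projection from $Y$ maps $T$ to a curve, so that $T$ would be a cone with vertex $Y$. Hence $\dim Y\ge1$, and the $S_w$ have no common point.

Let $\nu:\tilde T\to T$ be a resolution which is an isomorphism over the smooth locus. Write $\nu^*S=\tilde E+\tilde R$, where $\tilde E\simeq E$. This divisor is reduced and connected. Its components move with $w$, so they are nef. The map $N_{\tilde E/\tilde T}\to\cO_E(H)$ vanishes exactly on $\tilde R|_{\tilde E}$. Every element of $U|_E$ lies in its image, because the $E_w$ stay in $T$. It follows that $\tilde E.\tilde R=1$, and that the point $q=\tilde E\cap\tilde R$ maps to $\lambda$. Thus $\tilde E^2=n-1$, where $n=H.E$. If $n\ge2$, the Hodge index theorem shows that $\tilde R$ is irreducible and that $0\le(n-1)\tilde R^2\le1$.

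Suppose that $\nu$ is an immersion at $q$. Then $N_{\tilde E/\tilde T}\simeq\cO(n-1)$ is a subbundle of $N_E$ with quotient $\cO(-1)$. So $H^1(N_E)=0$ and $\delta_E\ne0$. The hyperplane of $S$ is tangent to $T$ at $q$. Hence $\overline\Sigma$ is the dual of $T$, and we have (1).

Suppose that $\nu$ is not an immersion at $q$. Then $Y$ is a curve in the singular locus of $T$, and $q$ moves on a curve $\tilde Y$ along which $d\nu$ is not injective. The image of $d\nu_q$ is the tangent direction of both $E$ and $Y$ at $\lambda$. So (2) holds if $n=1$.

We exclude $n\ge2$. In this case $R=\nu(\tilde R)$ has degree $1+\tilde R^2\le2$, so it is smooth. Then $\nu$ is an immersion at all points of $\nu^*S$ other than $q$. Thus a general tangent hyperplane of $Y$ meets $Y$ only at the point of contact, and $Y$ is a conic. If $R$ is a line, then it is tangent to $Y$, and $T$ is a plane. This is absurd. Hence $\tilde E^2=\tilde R^2=1$ and $\tilde E\sim\tilde R$. The system $|\tilde E|$ maps $\tilde T$ birationally to $\PP^2$. It exhibits $T$ as a birational projection of the Veronese surface, from a centre $\Lambda$ which is disjoint from that surface and meets infinitely many of its tangent planes. Regard the Veronese surface as the set of squares among the ternary quadratic forms. Then $\Lambda$ is a pencil of reducible forms containing no square, so $\Lambda=\langle x_0x_1,x_0x_2\rangle$ in suitable coordinates. But the projection from this line has degree two, a contradiction.

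It remains to prove that $\tilde R$ is irreducible when $n=1$. A component disjoint from $\tilde E$ would be a general fibre of the ruling defined by $\tilde E$. Its image would be a second line, and the arguments above would apply to it. In case (1) there would be two points over the smooth point $\lambda$ of $T$. In case (2) both lines would be the tangent line at $\lambda$. Both are impossible.

Finally, $\tilde E_w.\tilde R=1$, and the point of intersection moves because the $S_w$ have no common point.
\end{proof}

\begin{prop}\label{prop:moving}
Let $B$ be a rigid divisor containing no ambient root, and let $Z\le B$ be a root which is not a line.
\begin{enumerate}
\item The form $\delta_Z$ is not a linear combination of the evaluations at the nodes of $Z_{\red}$. In particular $\delta_Z\ne0$.
\item Let $S_t$ be a general arc in $\Sigma$ with tangent vector $y'\in U$, and let $Z_t\subset S_t$ be the deformation of $Z$. Then every component $E$ of $Z$ contains a zero $z$ of $y'$ such that, for small $t\ne0$, no point of $Z_t\cap S$ near $z$ lies on $B$.
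\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:surface} applies to every non-covering component $E$ of $B$. The residual curve $R$ is not contained in $B$, since otherwise $E+R$ would be an ambient root. The alternatives (1) and (2) of that lemma now show that $B$ has at most one non-covering component.

(1) If $Z$ is irreducible, the assertion follows from $H^1(N_Z)=0$ when $Z$ is covering, and from Lemma~\ref{lem:surface} otherwise. If $Z$ is reducible, the tree $Z_{\red}$ has at least two ends, and one of them, say $E$, is covering. Then $\delta_E\ne0$, and $\ker\delta_E$ has no base point. So there is a section of $\cO_E(H)$ which vanishes at the node on $E$ and is not in $\ker\delta_E$. Extend it by zero to $Z_{\red}$. It lifts to a section $\beta$ on $Z$. Indeed, the nilradical of $\cO_Z$ has $H^1=0$, and this persists after twisting by $H$. The section $\beta$ vanishes at all nodes, while $\delta_Z(\beta)\ne0$ by \eqref{eq:additive}.

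(2) Let $E'$ be a covering curve. The points of $V$ lying on $E'_w$ for a set of $w$ of codimension at most one form a set of dimension at most one. This set meets $B$ in finitely many points. A point lies on every $E'_w$ only if it is equal to $Y$. Counting dimensions, we see that for general $w$ the set $E'_w\cap B$ is empty if $\dim Y\ge1$, and is contained in $\{\lambda\}$ if $\dim Y=0$.

The points of $E_t\cap S$ tend to the zeros of $y'|_E$, which are simple. If $E$ is covering, there are at least two zeros, and we take $z\ne\lambda$. It lies on no other component of $Z$, so it has the required property. If $E$ is not covering, then $\dim Y\ge1$ and all the other components of $Z_t$ miss $B$. We take for $z$ the limit of the moving point of $E_t\cap R$.
\end{proof}

\section{Obstructedness criterion}\label{sect:criterion}

In the next two propositions we keep the assumptions of \S\ref{sect:rational}, and we suppose that every member of $|C|$ is unobstructed.

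\begin{prop}\label{prop:b}
In case {\rm(b)} of Lemma~\ref{lem:Z}, if $B$ contains no ambient root, then $M:=D-Z$ is ambient.
\end{prop}

\begin{proof}
We have $H.Z\ge G.Z=C.Z+2\ge2$. So $Z$ is not a line, and it has a component $E$ with $G.E>0$.

\smallskip\noindent
{\bf Step 1.} \emph{We move $Z$ out of $S$.}
By Proposition~\ref{prop:moving}(1) and Lemma~\ref{lem:A}, $A(Z)=H^0(S,Z-H)=0$. Hence $\Hilb V$ is smooth at $[Z]$, and $A(Z')=0$ for all nearby $Z'$.

The image of $H^0(N_Z)$ in $H^0(\cO_Z(H))$ is $\ker\delta_Z$, which contains $U|_Z$. Call an element of it \emph{admissible} if it has simple zeros on each component and vanishes at no node. By Proposition~\ref{prop:moving}(1), a general element is admissible. Let $Z_t$ be an arc in $\Hilb V$ through $[Z]$, and suppose that the image $\beta\in\ker\delta_Z$ of its tangent vector vanishes on no component. Then $y/t$ cuts out a finite flat family, whose fibres are $Z_t\cap S$ for $t\ne0$ and $\operatorname{div}\beta$ for $t=0$.

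Take the arc and the point $z\in E$ of Proposition~\ref{prop:moving}(2). In local coordinates on $\Hilb V$, add $rt\alpha'$ to this arc, where $\alpha'\in H^0(N_Z)$ is general and $r$ is a small parameter. We get a finite flat family over a bidisc in $(t,r)$. The parameters for which its part near $z$ meets $B$ form an analytic subset. This subset is proper, since it does not contain the axis $r=0$. Fixing a general small $r$, we obtain an arc $Z_t$ with admissible $\beta$, together with points
$$
z_t\in(Z_t\cap S)\setminus B\qquad(t\ne0)
$$
tending to a zero $z_0$ of $\beta$ on $E$.

\smallskip\noindent
{\bf Step 2.} \emph{We construct a deformation of a member of $|C|$.}
On each component $E_i$ of $Z$, choose $G.E_i$ of the $H.E_i$ zeros of $\beta$, including $z_0$. Let $P_0$ be the part of the Cartier divisor $\operatorname{div}\beta\subset Z$ supported at the chosen points, and let $P_t$ be the corresponding part of $Z_t\cap S$. Then $\cO_Z(P_0)\simeq\cO_Z(G)$. Since $H^1(S,G-Z)=0$, there is $G_0\in|G|$ with $G_0\cap Z=P_0$. The Koszul sequence
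$$
0\to\cO_S(-Z)\to\cO_S\oplus\cO_S(G-Z)\to\cI_{P_0/S}(G)\to0
$$
and the rigidity of $Z$ give $H^1(\cI_{P_0/S}(G))=0$. Hence $H^1(\cI_{P_t/S}(G))=0$ for small $t$, and $G_0$ extends to a family $G_t\in|G|$ with $P_t\subset G_t$.

We claim that $X_t:=G_t\cup Z_t$ is a flat deformation of the divisor $G_0+Z$. It suffices to check this near a point of $P_0$. There the family $Z_t$ has ideal $(y-tb,x)$, where $x$ lifts an equation of $Z$ on $S$, and the family $P_t$ has ideal $(y,b,x)$. An equation of $G_t$ on $S$ has the form $ab+cx$ with $a$ a unit. After replacing $b$ by $b+cx/a$, we may take this equation to be $b$. Put $g=y-tb$. Then $G_t$ and $Z_t$ have ideals $(g,b)$ and $(g,x)$. Their union has ideal $(g,bx)$, which proves the claim.

Fix a small $t\ne0$, and write $X,G',Z',P$ for $X_t,G_t,Z_t,P_t$. Then $X$ is unobstructed and
\begin{equation}\label{eq:dimA}
\dim A(X)=h^0(S,D)=h^0(S,M).
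\end{equation}
Near each point of $P$ we have
$$
\cI_{G'}=(g,y),\qquad\cI_{Z'}=(g,x),\qquad\cI_X=(g,xy).
$$
In particular $P$ is a Cartier divisor on $G'$. The exact sequence
$$
0\to\cO_S\to\cI_{P/S}(G)\to\omega_{G'}(-P)\to0
$$
shows that
\begin{equation}\label{eq:trace}
\tr:H^1(\omega_{G'}(-P))\xrightarrow{\ \sim\ }\CC,\qquad\text{and so}\qquad H^0(\cO_{G'}(P))=\CC.
\end{equation}

\smallskip\noindent
{\bf Step 3.} \emph{Some $\sigma\in A(X)$ has $\sigma(y)\ne0$ on $G'$.}
Let $\sigma\in A(X)$. The function $\sigma(y)$ on $G'\setminus P$ equals $\sigma(xy)/x$ near $P$. By \eqref{eq:trace} it is a constant $\varepsilon(\sigma)$. Hence $\sigma(xy)-\varepsilon(\sigma)x$ is divisible by $y$ in $\cO_X$. It follows that $\sigma(x)=\sigma(xy)/y$ is regular on $Z'$, so that $\sigma|_{Z'\setminus P}$ extends to an element of $A(Z')=0$. Thus $\sigma$ vanishes on $Z'$. In particular $\sigma(g)$ vanishes on $P$.

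If $\varepsilon(\sigma)=0$, then $\sigma|_{G'\setminus P}$ extends to a section of $N_{G'/S}\otimes K_V=\cO_{G'}(M)$, given near $P$ by $\sigma(g)$. This section vanishes on $P$ and determines $\sigma$. Since $H^0(\cO_{G'}(M))=H^0(S,M)$, we get an injection
$$
\ker\varepsilon\hookrightarrow H^0(\cI_{P/S}(M)).
$$
Now $P$ contains the point $z_t\notin B$, which is not a base point of $|M|$. So $\dim\ker\varepsilon<h^0(S,M)$, and $\varepsilon\ne0$ by \eqref{eq:dimA}.

\smallskip\noindent
{\bf Step 4.} \emph{The divisor $G'$ deforms with $S$ in every direction.}
Take any formal arc in $|-K_V|$ through $[S]$, and let $S_n=\{y_n=0\}$ be its truncation over $\CC[\tau]/(\tau^{n+1})$. Keep $Z'$ constant, and let $P_n$ be the part of $Z'\cap S_n$ supported on $P$. It is a flat deformation of $P$. We show by induction on $n$ that $G'$ extends to a relative divisor $G'_n\subset S_n$ containing $P_n$.

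Given $G'_{n-1}$, such extensions exist locally, and they form a torsor under $N_{G'/S}(-P)=\omega_{G'}(-P)$. Let $o\in H^1(\omega_{G'}(-P))$ be its class. Near a point of $P$, an extension has an equation $g+cx$ with $c\equiv0\pmod\tau$. Its union with $Z'$ has ideal $(g+cx,xy_n)$, and so is a flat deformation of $X$. Changing $c$ by $\tau^nc'$ changes this deformation by the normal vector $g\mapsto c'x$, $xy\mapsto0$. This is the extension by zero of the corresponding section of $N_{G'/S}(-P)$. Therefore $j(o)\in H^1(N_X)$ is the obstruction to extending $G'_{n-1}\cup Z'$, and it vanishes because $X$ is unobstructed. By Lemma~\ref{lem:pairing} and Step 3, $\tr(o)=0$. So $o=0$ by \eqref{eq:trace}.

Hence $G$ is ambient, and so is $M=G-H$.
\end{proof}

\begin{prop}\label{prop:a}
In case {\rm(a)} of Lemma~\ref{lem:Z}, some connected component of $D$ is ambient.
\end{prop}

\begin{proof}
Write $D=Z_1+\dots+Z_r$. On $H^0(S,H)$ we have $\sum_i\delta_{D-Z_i}=(r-1)\delta_C\ne0$. So we may assume that $\delta_{D'}$ is nonzero on $H^0(S,H)$, where $D'=D-Z_1$.

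Let $S_t=\{y_t=0\}$ be a general arc in $\Sigma$, with $y_t=y+ty'_t$. Let $Z_{1,t}\subset S_t$ be the deformation of $Z_1$, and put
$$
\Gamma_t=\{y=y'_t=0\},\qquad X_t=\Gamma_t\cup Z_{1,t}\cup D'.
$$
Away from $D'$, the curve $X_t$ is a divisor on $S_t$. Away from $Z_{1,t}$, it is a divisor on $S$. So $X_t$ is a flat deformation of $X_0=\Gamma_0+D\in|C|$, and $\Gamma_0$ has no component in common with $D$. The space $A(X_0)=H^0(S,D)$ has a generator $\sigma_0$ such that $\sigma_0(y)=0$, and $\sigma_0(y'_0)=1$ on $\Gamma_0\setminus D$. Since $\dim A(X_t)$ is constant, $\sigma_0$ extends to a family $\sigma_t\in A(X_t)$.

The function $\sigma_t(y)$ is defined away from $Z_{1,t}$, and $\sigma_t(y_t)$ is defined away from $D'$. Both vanish at $t=0$. Their derivatives at $t=0$ differ by $1$ where both are defined. Since $h^0(\cO_{X_0})=1$, these derivatives are constants $a$ and $a+1$. Thus the constants $\varepsilon_1=\sigma_t(y_t)|_{Z_{1,t}}$ and $\varepsilon_i=\sigma_t(y)|_{Z_i}$ $(i\ge2)$ satisfy
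$$
\varepsilon_1=(a+1)t+O(t^2),\qquad\varepsilon_i=at+O(t^2).
$$

For $t\ne0$ we have $\Gamma_t=S\cap S_t$. Keep $S_t$ and $Z_{1,t}$ fixed, and deform $S$ to first order by $\beta\in H^0(S,H)$. Local extensions of $D'$ to the deformed surface give local deformations of $X_t$. So the image in $H^1(N_{X_t})$ of the obstruction to extending $D'$ is zero. By Lemma~\ref{lem:pairing},
$$
\sum_{i\ge2}\varepsilon_i\,\delta_{Z_i}(\beta)=0.
$$
The coefficient of $t$ is $a\,\delta_{D'}(\beta)$. Hence $a=0$, and $\varepsilon_1\ne0$ for small $t\ne0$.

Now keep $S$ and $D'$ fixed, and deform $S_t$ along any formal arc. At each order, the obstruction in $H^1(\omega_{Z_{1,t}})\simeq\CC$ to extending $Z_{1,t}$ maps to an obstruction to deforming $X_t$, which is zero. Since $\varepsilon_1\ne0$, Lemma~\ref{lem:pairing}, applied to $S_t$, shows that the former obstruction vanishes too. Hence $Z_{1,t}$ is ambient, and so is $Z_1$.
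\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:all members}, we may pass to a very general $S_w$, on which all members of $|C|$ are unobstructed. Indeed, a divisor $Z$ as in the theorem on $S_w$ specializes to an effective divisor on $S$ with
$$
h^0(S,D-Z)\ge h^0(S_w,D)=h^0(S,D),
$$
so that it lies in the fixed part of $|D|$. The variety $Y$ is not the vertex of a cone, by hypothesis if $\rho(V)>1$ and by Lemma~\ref{lem:cone} if $\rho(V)=1$.

If $D$ were nef, then $D\sim mF$ with $m\ge2$, and $C$ would be obstructed by Theorem~\ref{thm:elliptic}. So Lemma~\ref{lem:Z} applies, and we conclude by Propositions~\ref{prop:b} and \ref{prop:a}. Note that $D.Z=(D-Z).Z-2\le-2$ in case (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H^0(S,D)=0$, then $H^1(N_C)=0$ by Lemma~\ref{lem:A}. If $H^1(S,D)=0$, then $C$ is unobstructed by \cite[Theorem 1.2(1)]{N17}. Suppose that both groups are nonzero and that $C$ is unobstructed. Let $Z$ be as in Theorem~\ref{thm:general}. As $\rho(V)=1$ and $Z^2<0$, $Z$ is not ambient. The effective divisor $D-Z$ is nonzero, because $H^1(S,Z)=0$. Being ambient, it is ample. This contradicts $(D-Z).Z\le0$.
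\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quartic}]
The groups $H^1(\cI_C(4))$ and $H^1(\cO_C(4))$ are dual to $H^1(S,D)$ and $H^0(S,D)$. If $C$ is a complete intersection of $S$ with another surface, then it is unobstructed and $H^1(\cI_C(4))=0$. Otherwise $(*)$ holds by the infinitesimal Noether--Lefschetz theorem (see \cite[\S2.1]{KO}).
\end{proof}

\begin{rmk}\label{rmk:rank2}
If $\rho(S)=2$, then Theorem~\ref{thm:main} holds without very ampleness. By Theorem~\ref{thm:elliptic} we may assume that $D$ is not nef. By the Hodge index theorem, $B$ has a single component $E$. So we are in case (b) of Lemma~\ref{lem:Z}, with $Z=E$. Neither $E$ nor $G$ is proportional to $H$, so $(*)$ implies that $\delta_E$ and $\delta_G$ are nonzero on $H^0(S,H)$. In particular $H^1(N_E)=0$. Thus $N_E$ is globally generated or is isomorphic to $\cO(H.E-1)\oplus\cO(-1)$. In both cases a general $\alpha\in H^0(N_E)$ has admissible image $\beta$, and $\alpha$ is nonzero at some zero of $\beta$. For an arc $Z_t$ tangent to $\alpha$, the corresponding point of $Z_t\cap S$ leaves $E$ to first order. This replaces Step 1 in the proof of Proposition~\ref{prop:b}. If $C$ were unobstructed, Steps 2--4 would then show that $\delta_G$ vanishes on $H^0(S,H)$.
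\end{rmk}

\begin{ex}\label{ex:blowup}
Let $V$ be the blow-up of $\PP^3$ at a point $p$. Let $S$ be the strict transform of a general quartic which has a node at $p$ and contains a line $\ell\not\ni p$. Let $E\subset S$ be the exceptional curve and $\mathbf h$ the class of a plane. A general $C\in|6\mathbf h+\ell|$ is smooth, connected and disjoint from $E$. Its image in $\PP^3$ is arithmetically Cohen--Macaulay, being bilinked to a line. So it is unobstructed in $\PP^3$ by \cite{El}, and $C$ is unobstructed in $V$. The condition $(*)$ holds, because $\delta_\ell\ne0$ and $H^0(S,H)\to H^0(\cO_\ell(H))$ is surjective. However, $D=2\mathbf h+\ell+2E$ is effective and $D.E=-4$, so $H^1(S,D)\ne0$. Here $E$ is ambient.
\end{ex}

\section{Non-reduced components of the Hilbert scheme}\label{sect:nonreduced}

In this section we prove Theorem~\ref{thm:elliptic}. We may assume that $C$ is a general member of $|H+mF|$. Let $f$ be its equation on $S$, and let $\pi:S\to\PP^1$ be the fibration given by $|F|$. We identify $H^0(S,D)$ with $H^0(\cO_{\PP^1}(m))$.

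\subsection{The primary obstruction}

Let $\alpha\in H^0(N_C)$, and let $\gamma=\alpha(y)\in H^0(\cO_C(H))$ be its exterior component. Let $s\in H^0(S,D)$ vanish on distinct smooth fibres $F_1,\dots,F_m$, and take $D=\sum F_j$. Lift $s\gamma\in H^0(\cO_C(C))$ to $f_s\in H^0(S,C)$. This section vanishes on $C\cap F_j$, so $f_s=u_jf$ on $F_j$ for a constant $u_j$. Put
$$
\beta_j=(f_s-u_jf)/s,
$$
which is a section of $\cO_S(H)$ near $F_j$.

\begin{lem}\label{lem:formula}
We have $\sum_j\delta_{F_j}(\beta_j)=0$. If $\alpha$ lifts to a second order deformation, then also $\sum_ju_j\,\delta_{F_j}(\beta_j)=0$.
\end{lem}

\begin{proof}
Cover $S$ by small affine open sets $V_a\subset V$, each meeting at most one $F_j$. Put $u_a=u_j$ if $V_a$ meets $F_j$, and $u_a=0$ if $V_a$ misses $D$. Lift $(f_s-u_af)/s$ to a section $\hat\beta_a$ of $\cO_V(S)$ on $V_a$. The $\hat\beta_a$ are local lifts of $\gamma$. The exterior component of the primary obstruction is represented by the cocycle
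$$
o_{ab}=\alpha(\hat\beta_a-\hat\beta_b)
$$
of $\cO_C(H)$; see \cite{MN} or \cite[Lemma 2.5]{N17}.

Put $e=f/s$. On $V_a$, choose a lift $\hat s_a$ of a local equation $s_a$ of $D$ and a lift $\hat f_a\in\cI_C(S)$ of $s_ae$. Then $\hat e_a=\hat f_a/\hat s_a$ lifts $e$, and $\hat e'_a=\hat\beta_a+u_a\hat e_a$ lifts $f_s/s$. The functions
$$
e_{ab}=\bigl((\hat e_a-\hat e_b)/y\bigr)\big|_S,\qquad e'_{ab}=\bigl((\hat e'_a-\hat e'_b)/y\bigr)\big|_S
$$
form cocycles of the sheaf $\cO_S(*D)$ of functions with arbitrary poles along $D$. On $C$ we have
$$
\gamma e_{ab}=\alpha(\hat e_a)-\alpha(\hat e_b),\qquad
\gamma e'_{ab}=o_{ab}+u_a\alpha(\hat e_a)-u_b\alpha(\hat e_b).
$$
Each $s\alpha(\hat e_a)$ is regular. Therefore, in $H^1(\cO_C(C))$, the class of $f_se_{ab}|_C$ is zero, and the class of $f_se'_{ab}|_C$ equals that of $so_{ab}$.

Consider the cocycles $(f_s/f)e_{ab}$ and $(f_s/f)e'_{ab}$ of the middle term of
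$$
0\to\cO_S\to\cO_S(C)+\cO_S(*D)\to\cO_C(C)\oplus\bigoplus_j\cO_S(*F_j)/\cO_S\to0.
$$
For each of them, the traces of the polar parts, that is, their coboundaries in $H^2(\cO_S)$, add up to zero. We have just identified the parts along $C$.

To compute the parts along $F_j$, write $\hat s_a=c_{ab}\hat s_b+yr_{ab}$, and put $k_{ab}=r_{ab}|_S/s_a$. Then $\delta_{F_j}(\beta)=\tr(\beta k_{ab})$ up to a universal sign. Since $\hat f_a\equiv c_{ab}\hat f_b\pmod y$, we have $e_{ab}+ek_{ab}\in\cO_S(D)$. Near $F_j$, the function $e'_{ab}-u_je_{ab}$ is regular and $f_s/f=u_j+\beta_j/e$. Hence, near $F_j$ and modulo $\cO_S(C)$,
$$
(f_s/f)e_{ab}\equiv u_je_{ab}-\beta_jk_{ab},\qquad
(f_s/f)e'_{ab}\equiv u_j^2e_{ab}-u_j\beta_jk_{ab}.
$$

It remains to see that the polar part of $e_{ab}$ along each $F_j$ has trace zero. As $H^1(S,H)=0$, we can write $e=\sum e^{(j)}$ with $e^{(j)}\in H^0(S,H+F_j)$. The class of $e_{ab}$ is independent of the lifts and additive in $e$. Thus its polar part along $F_j$ is that of a class in $H^1(\cO_S(*F_j))$, and so it has trace zero.
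\end{proof}

\subsection{Reduction to a system of quadrics}

The class $d\pi(\kappa)$ defines a homomorphism
$$
\psi:\pi_*\cO_S(H)\longrightarrow R^1\pi_*\cO_S\otimes T_{\PP^1}\simeq\cO_{\PP^1}.
$$
By the formula for $\delta$ in \S\ref{sect:prelim}, its value at a point $a$ is $\delta_{\pi^{-1}(a)}$. By $(*)$, $\psi$ is nonzero on global sections, so it is a split surjection. Hence $p:=\psi(f)$ is a general element of $H^0(\cO_{\PP^1}(m))$. Let $x_1,\dots,x_m$ be its zeros, in an affine coordinate $x$.

\begin{prop}\label{prop:quadrics}
If $\alpha$ lifts to a second order deformation, then $\gamma$ is the restriction of an element of $H^0(S,H)$.
\end{prop}

\begin{proof}
Let $s$ be general, and put $q=\psi(f_s)$ and $v_i=q(x_i)/s(x_i)$. The $v_i$ do not depend on $s$, because $s'f_s-sf_{s'}$ is the product of $f$ and an element of $H^0(S,D)$. Write
$$
\varphi=\frac sp=c_0+\sum_i\frac{c_i}{x-x_i},\qquad
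\theta=\frac qp=c'_0+\sum_i\frac{v_ic_i}{x-x_i}.
$$
Here $(c_0,\dots,c_m)$ is general. Let $a_j=\pi(F_j)$. Then $u_j=\theta(a_j)$ and
$$
\delta_{F_j}(\beta_j)=\frac{\theta-u_j}{\varphi}(a_j)=\Res_{a_j}\frac{d\theta}{\varphi}.
$$
The other poles of $d\theta/\varphi$ and $\theta\,d\theta/\varphi$ are among the $x_i$, where
\begin{align*}
\Res_{x_i}\frac{d\theta}{\varphi}&=-v_i,\\
\Res_{x_i}\frac{\theta\,d\theta}{\varphi}&=-v_i\Bigl(c'_0-v_ic_0+\sum_{j\ne i}\frac{(v_j-v_i)c_j}{x_i-x_j}\Bigr).
\end{align*}
We apply Lemma~\ref{lem:formula} and the residue theorem. The first identity gives $\sum v_i=0$, which removes $c'_0$ from the second. Taking the coefficient of each $c_j$, we obtain
\begin{equation}\label{eq:system}
\sum_iv_i=0,\qquad\sum_{i\ne j}\frac{v_i(v_j-v_i)}{x_j-x_i}=0\quad(1\le j\le m).
\end{equation}

We claim that for general $x_i$ the only solution is $v=0$. This is an open condition, since the equations are homogeneous. Put $x_i=\xi^i$, multiply the $j$-th quadric by $x_j$, and let $\xi\to\infty$. The limit system is
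$$
\sum_iv_i=0,\qquad\sum_{i<j}v_i(v_j-v_i)=0\quad(1\le j\le m).
$$
If $v_l$ is the first nonzero coordinate of a solution, then $v_j=v_l$ for all $j>l$ by induction. This contradicts $\sum v_i=0$. So the limit system has no solution in $\PP^{m-1}$, and neither has \eqref{eq:system} for large $\xi$. This proves the claim.

Thus $\theta$ is constant, and all the $u_j$ are equal. Then $(f_s-u_1f)/s$ is a global section of $\cO_S(H)$ restricting to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Put $W=W_{C,S}$. We recall from \cite[\S2.5 and \S4]{N17} that, since $H^0(S,-D)=0$, the Hilbert-flag scheme is locally embedded in $\Hilb V$ as the smooth subvariety $W$. The tangent space of $W$ consists of those $\alpha$ for which $\gamma$ extends to $S$. It has codimension $h^1(S,D)=m-1$ in $H^0(N_C)$. This codimension is constant along $W$ near $[C]$, because $h^0(S_w,F)\ge2$ and semicontinuity force $h^0(S_w,mF)=m+1$.

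Embed the germ of $\Hilb V$ at $[C]$ in a smooth germ of dimension $h^0(N_C)$, with coordinates $(w,\zeta)$ in which $W=\{\zeta=0\}$. Since the tangent dimension is constant along $W$, the equations of $\Hilb V$ lie in the ideal $(\zeta)^2$. Their quadratic parts at the origin are thus forms in $\zeta$ alone. The common zeros of these forms are the tangent vectors which lift to second order. By Proposition~\ref{prop:quadrics}, there is no common zero with $\zeta\ne0$. It follows that near the origin the norm of the equations is bounded below by a positive multiple of $\|\zeta\|^2$.

Hence $\Hilb V$ coincides with $W$ as a set near $[C]$, and $W$ is an irreducible component. The tangent space at a general point of $W$ has dimension $\dim W+m-1>\dim W$, so this component is generically non-reduced.
\end{proof}

\end{document}
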